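\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{summ}{Summary}
\newtheorem{claim}{Claim}
\newcommand{\unsec}[1]{\section*{#1}\addcontentsline{toc}{section}{#1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\val}{\operatorname{val}}

\title{A short proof of hyperbolization for free group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutanguha proved that an HNN extension of a finite rank free group over a free factor is word-hyperbolic unless it contains some $BS(1,n)$. We give a short proof that uses neither his structure theorem for nonsurjective endomorphisms nor Brinkmann's theorem on free-by-cyclic groups. The latter comes out as a special case. The proof has two parts.

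1) A pigeonhole argument shows that the total length of an orbit segment of an atoroidal injective endomorphism is bounded linearly by the lengths of its two ends. Surjectivity plays no role, and no Nielsen paths are needed.

2) Rank bounds for stabilizers in the Bass--Serre tree extend this inequality to all annuli, and the Bestvina--Feighn combination theorem applies.
\end{abstract}

\section*{Overview}

In a word-hyperbolic group, infinite cyclic subgroups are undistorted and have finite index in their centralizers \cite[III.$\Gamma$.3.10]{BH99}. Such a group therefore contains no Baumslag--Solitar group $BS(1,n)=\langle a,t\mid t^{-1}at=a^n\rangle$. A hyperbolization theorem says that within some class of groups there is no other obstruction. Brinkmann \cite{Bri00} proved one for mapping tori of free group automorphisms, and Kapovich \cite{Kap00} for mapping tori of immersions of a rose. Our subject is the following theorem of Mutanguha, which contains both.

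\begin{mthm}[Mutanguha \cite{Mut21}]
Suppose $F$ is a free group of finite rank, $A\le F$ is a free factor, and $\phi:A\to F$ is an injective homomorphism. Then
\[ G=F*_A=\langle F,t\mid t^{-1}at=\phi(a)\text{ for }a\in A\rangle \]
is word-hyperbolic if and only if it has no subgroup isomorphic to $BS(1,n)$ with $n\ge1$.
\end{mthm}

The original proof constructs canonical fixed and elliptic free factor systems, and an expanding immersion relative to them. It then applies Brinkmann's theorem to the fixed system. That theorem rests in turn on the improved relative train tracks of \cite{BFH00} and an analysis of Nielsen paths.

Later work has gone in several directions. Dahmani and Li \cite{DL} recovered Brinkmann's theorem from train tracks for free products \cite{FM15} and relative combination theorems, and Krishna \cite{Kri24} studied relative hyperbolicity for endomorphisms of free products. Linton \cite{Lin25} showed that $G$ is hyperbolic relative to ascending HNN extensions, which reduces the theorem to the case $A=F$. The recent preprint \cite{OAI26} on Gersten's conjecture treats another class of HNN extensions by means of currents; it too relies on Brinkmann's theorem.

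We give a direct proof. It assumes only the combination theorem and textbook facts about free groups, trees and nonnegative matrices. It comes down to two independent statements, in which $\|\cdot\|$ is cyclically reduced length.

\begin{summ}\leavevmode
\begin{enumerate}
\item If an injective endomorphism $\psi$ of $F$ has no nontrivial periodic conjugacy class, then $\sum_{i=0}^n\|\psi^ig\|\le K(\|g\|+\|\psi^ng\|)$ with $K$ independent of $g$ and $n$. (Theorem~\ref{area})
\item If $G$ contains no $BS(1,n)$, then a reduced path in its Bass--Serre tree that ascends far and then descends far has trivial stabilizer. (Proposition~\ref{peaks})
\end{enumerate}
\end{summ}

Several ingredients are borrowed, although we prove them here. From \cite{Mut21} we take the division of annuli into unidirectional and bidirectional ones, the descending chain of free factor systems in Lemma~\ref{rays} (see also \cite{Lin25}), and the use of the Neumann inequality in Claim~\ref{cyclic}. Weighing legal growth against illegal turns, and closing lower stratum paths into loops, go back to \cite{BFH97,Bri00}. Induction through the vertex groups of one train track is the scheme of \cite{DL}. The appendix is a version of the argument of Bestvina and Handel \cite{BH92}.

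The savings come from two arguments that we have not seen elsewhere. Lemma~\ref{count}, summed along an orbit, replaces the theory of Nielsen paths and handles all injective endomorphisms at once. Claims~\ref{stable} and~\ref{tworays} bound bidirectional annuli without an expanding immersion.

\tableofcontents

\unsec{Prologue}

The main idea can be seen in an example without cancellation. Let $F=H*\langle c\rangle$, and let $\psi$ be an injective endomorphism with $\psi(H)\le H$ and $\psi(c)\in cH$. Suppose it has no nontrivial periodic conjugacy class. For $g=cw_1\,cw_2\cdots cw_I$ with $w_j\in H$, the letters $c$ never cancel, so
\[ \|\psi^mg\|=\sum_j\|\psi^m(cw_j)\| \qquad\text{for all } m\ge 0.\]
Fix $R$. There are finitely many nontrivial classes of length at most $R$, and we can choose $m$ so that $\psi^m$ makes all of them longer than $R$. Each factor $cw_j$ is then longer than $R$ either before or after applying $\psi^m$. Hence
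\[ I\le(\|g\|+\|\psi^mg\|)/R .\]

In general, the illegal turns of a train track take the place of the letters $c$. Cancellation does occur at such a turn, but while the turn survives it is governed by the two adjacent legal segments. Two nearby turns with the same adjacent segments thus cut out a short loop that evolves independently of the rest of $g$. We get the same inequality, with an error proportional to the number of turns that disappear. These errors telescope along an orbit.

\unsec{Definitions and conventions}

Free groups have finite rank and come with a basis. We write $|g|$ for word length and $\|g\|$ for cyclically reduced length. Two functions are \textbf{comparable}, written $\asymp$, if each is at most a constant multiple of the other. Constants implicit in $\asymp$ and $O(\cdot)$ never depend on the group element being measured. Translation length in any free cocompact $F$-tree is comparable to $\|\cdot\|$.

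An injective homomorphism $\theta:W\to F$ of free groups is a quasi-isometric embedding, so
\begin{equation}\label{comp}
\|\theta g\|\asymp\|g\|.
\end{equation}
A $\theta$-equivariant map $f$ of trees has \textbf{bounded cancellation} if $f(y)$ is uniformly close to $[f(x),f(z)]$ whenever $y\in[x,z]$. For free cocompact trees this holds by the Morse lemma (compare \cite{Coo87}). Suppose $f$ has bounded cancellation and $(x_j)$ is an increasing sequence on the axis of $g$ with $gx_j=x_{j+p}$. Estimating $d(fx_0,fx_{kp})$ one point at a time, dividing by $k$ and letting $k\to\infty$ gives
\begin{equation}\label{bcc}
\text{translation length of }\theta g=\sum_{j=1}^pd(fx_{j-1},fx_j)+O(p).
\end{equation}
Every reduced word $u\in W$ becomes a cyclically reduced word $\hat u\in W$ after appending at most one letter. The case $p=1$ of \eqref{bcc} shows, for each fixed $\theta$, that
\begin{equation}\label{close}
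\|\theta\hat u\|=|\theta u|+O(1).
\end{equation}

If $F=H_1*\dots*H_l*F'$, with $l\ge0$ and each $H_i$ nontrivial, the set of all conjugates of the $H_i$ is a \textbf{free factor system} of $F$. By Kurosh's theorem, the nontrivial intersections of its members with a finitely generated subgroup form a free factor system of that subgroup.

A \textbf{free splitting} is a simplicial $F$-tree with finitely many orbits of edges and no global fixed point, in which no nontrivial element preserves an edge. Its nontrivial vertex stabilizers form a free factor system and have smaller rank than $F$. A \textbf{representative} of an endomorphism $\psi$ is a map $f:T\to T$ of a free splitting that satisfies $f(gx)=\psi(g)f(x)$, sends vertices to vertices, and sends edges to edge paths. These paths may be trivial or unreduced.

An injective endomorphism $\psi$ is \textbf{atoroidal} if $\psi^ng$ is never conjugate to $g$ for $g\ne1$ and $n\ge1$. The classes of $g,\psi g,\psi^2g,\dots$ are then distinct, so $\|\psi^ng\|\to\infty$ for every $g\neq1$.

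\unsec{Dynamics of atoroidal endomorphisms}

\subsection{Linear area and train tracks}\label{secTT}

We study the following inequality for a sequence $g_0,\dots,g_n$ in $F$:
\begin{equation}\tag{$*$}\label{star}
\|g_0\|+\|g_1\|+\dots+\|g_n\|\le K\,(\|g_0\|+\|g_n\|).
\end{equation}
An endomorphism $\psi$ has \textbf{linear area} if one $K$ works for all sequences $g,\psi g,\dots,\psi^ng$.

\begin{thm}\label{area}
Every atoroidal injective endomorphism $\psi$ of a free group $F$ has linear area.
\end{thm}

The proof is an induction on rank, for which we must follow elements through several subgroups. Let $H_1,\dots,H_l\le F$ be finitely generated, and let $\theta_i:H_i\to H_{\sigma(i)}$ be injective homomorphisms. An \textbf{orbit} is a finite sequence $g_0\in H_i$, $g_1=\theta_i(g_0)$, $g_2=\theta_{\sigma(i)}(g_1)$, and so on. A \textbf{return map} is a composition $H_i\to H_i$ of these homomorphisms around a cycle of $\sigma$.

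\begin{lem}\label{systems}
If all return maps have linear area, then all orbits satisfy \eqref{star} with a common $K$.
\end{lem}
\begin{proof}
Consecutive terms of an orbit have comparable lengths by \eqref{comp}. So we may ignore short orbits and delete at most $l$ terms at each end. We can thus assume that the orbit begins and ends in the same $H_i$, where $i$ lies on a cycle of length $q\le l$. Taking every $q$-th term gives an orbit of a return map, and every other term has length comparable to the preceding one of these. Lengths in $H_i$ and in $F$ are comparable, again by \eqref{comp}.
\end{proof}

We need only the following form of the train track theorem. It is proved in Appendix~\ref{app}.

\begin{prop}\label{tt}
An injective endomorphism of a free group of rank at least $2$ has a representative $f:T\to T$, and an $F$-invariant metric on $T$, of one of two kinds:
\begin{enumerate}
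\item (nonexpanding) $f$ maps each edge to an edge or a vertex;
\item (expanding) for some $\lambda>1$ and all $n\geq1$, the map $f^n$ embeds each edge and multiplies its length by $\lambda^n$.
\end{enumerate}
\end{prop}

Fix such a representative of $\psi$, and write $\ell(g)$ for translation length in $T$. In the expanding case, an edge path is \textbf{legal} if all $f^n$ are injective on it. In the nonexpanding case, only single edges and vertices are declared legal. An \textbf{illegal turn} of a reduced path is an interior vertex at which the two adjacent edges do not form a legal path. Locally injective paths in a tree are injective, so in both cases:
\begin{itemize}
\item a reduced edge path is legal exactly when it has no illegal turn;
\item $f$ maps a legal path $[x,y]$ onto the legal path $[fx,fy]$.
\end{itemize}
Let $I(g)$ be the number of $\langle g\rangle$-orbits of illegal turns on the axis of $g$, with $I(g)=0$ for elliptic $g$.

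Form a finite graph $\Gamma$ from $F\backslash T$ by attaching at each vertex a rose for the vertex group. Its universal cover $S$, with unit edges, is a free cocompact $F$-tree. Collapsing the lifted roses gives an equivariant Lipschitz map $\pi:S\to T$ that sends geodesics onto geodesics. We regard the edges of $T$ as edges of $S$. Note that $I(g)=O(\ell(g))$ and $\ell(g)=O(\|g\|)$.

The next two lemmas will let us bound $\|\cdot\|$ by $\ell$, and $\ell$ by $I$, on average along an orbit.

\begin{lem}\label{lower}
Suppose $\psi$ is atoroidal and Theorem~\ref{area} holds in smaller rank. There is an integer $K\geq1$ such that, for each $m$, some constant $C_m$ satisfies
\[ \sum_{k=0}^m\|\psi^kg\|\le K(\|g\|+\|\psi^mg\|)+C_m\,\ell(g)\qquad\text{for all }g\in F. \]
\end{lem}
\begin{proof}
Collapse a maximal tree of $\Gamma$. This gives a basis of $F$ containing bases of subgroups $H_1,\dots,H_l$ that represent the nontrivial vertex stabilizers of $T$. We measure lengths in this basis. Since $\psi$ maps the stabilizer of $v$ into that of $f(v)$, composing $\psi$ with conjugations gives injections $H_i\to H_{\sigma(i)}$. The return maps are atoroidal, so Lemma~\ref{systems} gives a $K$ that works for all elliptic $g$ and all $m$.

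Let $g$ be loxodromic. Its immersed loop in $\Gamma$ crosses $O(\ell(g))$ edges outside the roses. Its cyclically reduced word is therefore a concatenation $u_1\cdots u_p$, where $p=O(\ell(g))$ and each $u_j$ lies in some $H_i$ or is a single letter. Put $h_j=\hat u_j\in H_i$ in the first case and $h_j=1$ otherwise. By \eqref{bcc} and \eqref{close}, for $k\le m$,
\[ \|\psi^kg\|=\sum_j|\psi^ku_j|+O(p)=\sum_j\|\psi^kh_j\|+O(p), \]
with constants depending on $m$. Now add the inequalities for the elliptic elements $h_j$.
\end{proof}

\begin{lem}\label{growth}
There is a constant $C$ such that, for all $g\in F$, we have $\ell(g)\le C\,I(g)$ in the nonexpanding case and $\ell(\psi g)\ge\lambda\,\ell(g)-C\,I(g)$ in the expanding case.
\end{lem}
\begin{proof}
In the nonexpanding case, every vertex of an axis is an illegal turn.

In the expanding case, choose a $\psi$-equivariant map $\tilde f:S\to S$. It has bounded cancellation, and $f\pi$ is at bounded distance from $\pi\tilde f$ by cocompactness. As $\pi$ sends geodesics onto geodesics, $f$ has bounded cancellation too. If $I(g)>0$, apply \eqref{bcc} to the illegal turns on the axis of $g$. If $I(g)=0$, then $g$ is elliptic or has a legal axis, and $\ell(\psi g)=\lambda\,\ell(g)$.
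\end{proof}

\subsection{Counting illegal turns}\label{secCount}

Here is the general form of the estimate in the prologue.

\begin{lem}\label{count}
Suppose $\psi$ is atoroidal. For every $R\ge1$ there are integers $b,m\ge1$ such that
\[ I(g)\le\frac{\|g\|+\|\psi^mg\|}{R}+b\,\bigl(I(g)-I(\psi^mg)\bigr)\qquad\text{for all }g\in F. \]
\end{lem}
\begin{proof}
Since $R$ is arbitrary, we may let $\|\cdot\|$ denote translation length in $S$ during this proof. Let $\nu$ be the number of $F$-orbits of ordered triples of vertices of $S$ with diameter at most $4R$, and set $b=4\nu$. Only finitely many conjugacy classes have length at most $Rb$, so we can choose $m$ with
\begin{equation}\label{choice}
h\ne1\ \text{ and }\ \|h\|\le Rb\quad\Longrightarrow\quad\|\psi^mh\|\ge Rb.
\end{equation}

Write $g'=\psi^mg$, $I=I(g)$ and $I'=I(g')$. The inequality is trivial if $I'=0$, so assume $I'>0$. Then $I>0$, because $\psi$ preserves both ellipticity and the property of having a legal axis. Both sides are homogeneous under taking powers of $g$, so we may also assume that $b$ divides $I$.

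Order the axes $\alpha,\alpha'\subset T$ of $g,g'$ in the direction of translation. For a vertex $x$ of $\alpha$, let $\tilde x$ be the initial vertex \emph{in $S$} of the edge of $\alpha$ leaving $x$. The map $x\mapsto\tilde x$ is strictly increasing and $\langle g\rangle$-equivariant, with values in the axis of $g$ in $S$. We use the same notation on $\alpha'$.

\smallskip
\emph{Surviving indices.}
Let $(x_j)_{j\in\mathbb Z}$ be the illegal turns of $\alpha$ in order. Put $y_j=f^m(x_j)$, and let $p_j$ be the point of $\alpha'$ nearest to $y_j$. Then $gx_j=x_{j+I}$ and $g'p_j=p_{j+I}$. If $p_j\ne p_{j+1}$, then $[p_j,p_{j+1}]$ is contained in the legal path $[y_j,y_{j+1}]$, and so lies in a single maximal legal segment of $\alpha'$.

Since $p_j\to\pm\infty$ as $j\to\pm\infty$, every maximal legal segment of $\alpha'$ contains some $[p_j,p_{j+1}]$ with $p_j<p_{j+1}$. Choose one such $j$ for each maximal legal segment, equivariantly under $g'$, and say that the chosen indices \emph{survive}. Exactly $I'$ residues modulo $I$ survive, and the segments $[p_j,p_{j+1}]$ with $j$ surviving have disjoint interiors.

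\smallskip
\emph{Blocks.}
Divide the integers into blocks $\{qb,\dots,qb+b-1\}$, of which there are $I/b$ modulo $I$. A block is \emph{long} if $d(\tilde x_{qb},\tilde x_{qb+b})>Rb$. It is \emph{damaged} if one of its indices does not survive, and \emph{good} if it is neither long nor damaged. Modulo $I$, at most $\|g\|/(Rb)$ blocks are long and at most $I-I'$ are damaged. The lemma follows once we show that at most $\|g'\|/(Rb)$ are good.

Take a good block, and consider the $b/2$ triples $(\tilde x_{j-1},\tilde x_j,\tilde x_{j+1})$ with $j$ an odd index in it. Their diameters add up to at most $Rb$, so more than $b/4=\nu$ of them have diameter at most $4R$. Hence there are odd $j<k$ in the block and $h\in F$ with
\[ h\,(\tilde x_{j-1},\tilde x_j,\tilde x_{j+1})=(\tilde x_{k-1},\tilde x_k,\tilde x_{k+1}). \]
Here $h\ne1$ and $\|h\|\le d(\tilde x_j,\tilde x_k)\le Rb$. The element $h'=\psi^mh$ carries $(y_{j-1},y_j,y_{j+1})$ to $(y_{k-1},y_k,y_{k+1})$.

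All indices of the block survive, so $p_{j-1}<p_j<\dots<p_k<p_{k+1}$. Thus $p_j$ is the median of $y_{j-1},y_j,y_{j+1}$, and the edge of $\alpha'$ leaving $p_j$ is the first edge of $[p_j,y_{j+1}]$. The same holds at $k$. It follows that $h'$ carries the oriented edge of $\alpha'$ leaving $p_j$ to the one leaving $p_k$. In $S$, these are distinct edges of one line, oriented in the same direction. They therefore lie on the axis of $h'$, and \eqref{choice} gives
\[ d(\tilde p_j,\tilde p_k)=\|h'\|\ge Rb. \]

Choose $j,k$ in every good block, periodically modulo $I$. The segments $[p_j,p_k]$ have disjoint interiors, and hence so do the segments $[\tilde p_j,\tilde p_k]$. The latter form a $g'$-invariant family on the axis of $g'$ in $S$, each of length at least $Rb$. There are at most $\|g'\|/(Rb)$ of them per period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{area}]
In rank one, $\psi$ is multiplication by an integer of absolute value at least $2$, and $K=2$ works. Suppose the rank is at least $2$ and the theorem holds in smaller rank. Given $g$ and $n$, put
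\[ g_i=\psi^ig,\qquad\Sigma=\sum_{i=0}^n\|g_i\|,\qquad B=\|g_0\|+\|g_n\|. \]
All sums below run over $0\le i\le n$, and no constant depends on $g$ or $n$. Shifting the range by a fixed $k$ adds $k$ terms comparable to $\|g_n\|$ and removes $k$ terms comparable to $\|g_0\|$. Hence $\sum\|g_{i+k}\|=\Sigma+O(B)$.

Apply Lemma~\ref{lower} with $m=2K$ to each $g_i$ and add:
\[ (2K+1)\Sigma\le2K\Sigma+C_{2K}\sum\ell(g_i)+O(B). \]
By Lemma~\ref{growth}, either $\sum\ell(g_i)\le C\sum I(g_i)$ or $(\lambda-1)\sum\ell(g_i)\le\ell(g_{n+1})+C\sum I(g_i)$. In both cases there is a constant $C_0\ge1$ with
\[ \Sigma\le C_0\sum I(g_i)+O(B). \]
Now apply Lemma~\ref{count} with $R=4C_0$, obtaining $b$ and a new $m$. The error terms telescope:
\[ \sum I(g_i)\le\frac{2\Sigma+O(B)}{4C_0}+b\,\bigl(I(g_0)+\dots+I(g_{m-1})\bigr)=\frac{\Sigma}{2C_0}+O(B). \]
Therefore $\Sigma\le\Sigma/2+O(B)$, as required.
\end{proof}

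\unsec{Interlude}

Only Theorem~\ref{area} is carried into the second part. For an atoroidal automorphism, the Bass--Serre tree of the mapping torus is a line, and that theorem is already the conclusion of Proposition~\ref{all} below. The last proof in Section~\ref{secFlare} then gives Brinkmann's theorem.

In general, the branching of the tree must be controlled. The endomorphism $a\mapsto a^2$ of $\mathbb Z$ has linear area, yet the tree of $BS(1,2)$ has paths along which the length of an element first doubles $k$ times and then halves $k$ times. We show next that such paths can be arbitrarily long only in the presence of a Baumslag--Solitar subgroup.

\unsec{Geometry of the HNN extension}

\subsection{Ascending paths}\label{secAsc}

Let $G$ be as in the Main Theorem and put $r=\rank F$. We assume $A\ne1$, since otherwise $G$ is free. The Bass--Serre tree $\mathcal T$ has vertices $uF$ and edges $uA$, where $uA$ is oriented from $uF$ to $utF$. Let $o$ be the vertex $F$. \textbf{Height} is the homomorphism $G\to\mathbb Z$ that kills $F$ and sends $t$ to $1$. It descends to vertices and increases by one along each edge. A path is \textbf{ascending} if it follows the orientation. Stabilizers of paths are always pointwise.

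Since the free factor $A$ is malnormal, \emph{a nontrivial element fixes at most one edge leaving any given vertex}. It therefore fixes at most one ascending path with given length and initial vertex.

\begin{lem}[{compare \cite[Lemma~2.3]{Kap00}}]\label{bs}
Suppose $1\ne z\in F$, and $s\in G$ has nonzero height and satisfies $s^{-1}zs\in\langle z\rangle$. Then $G$ contains $BS(1,n)$ for some $n\ge1$.
\end{lem}
\begin{proof}
After squaring $s$, we have $s^{-1}zs=z^n$ with $n\ge1$, and so a homomorphism $BS(1,n)\to G$. Every element of $BS(1,n)$ can be written as $s^iz^js^{-k}$. If its image is trivial, then $i=k$ by comparing heights, and then $j=0$.
\end{proof}

\begin{lem}\label{rays}\leavevmode
\begin{enumerate}
\item For each $k$, the ranks of the stabilizers of ascending paths of length $k$, one from each $G$-orbit, add up to at most $r$.
\item There is $N\ge1$ such that the stabilizer of any ascending path of length at least $N$ fixes an ascending ray extending that path.
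\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal A_k$ be the set of nontrivial stabilizers of ascending paths of length $k$ starting at $o$. The stabilizers of two such paths meet trivially, so each member of $\mathcal A_k$ determines its path. For (1) it suffices to show that $\mathcal A_k$ is a free factor system of $F$. This holds for $\mathcal A_0=\{F\}$. The nontrivial stabilizers of paths of length $k+1$ with first edge $A$ are the nontrivial groups $A\cap tHt^{-1}$ with $H\in\mathcal A_k$. By induction and Kurosh's theorem in $tFt^{-1}$, they form a free factor system of $A$. Their $F$-conjugates make up $\mathcal A_{k+1}$, which is thus a free factor system of $F$.

Each member of $\mathcal A_{k+1}$ lies in one member of $\mathcal A_k$ and meets the others trivially. By Kurosh's theorem, those inside a given $H\in\mathcal A_k$ form a free factor system of $H$. Hence the sum of $2\rank H-1$ over the conjugacy classes in $\mathcal A_k$ drops whenever $\mathcal A_{k+1}\ne\mathcal A_k$. So $\mathcal A_k$ is constant for $k\ge N$, say. A member of $\mathcal A_N$ then fixes ascending paths from $o$ of every length, and these are nested by uniqueness. This proves (2).
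\end{proof}

If $g$ fixes the edge $e=uA$, define $\|g\|_e=\|u^{-1}gu\|$, measured in $A$. This does not depend on the choice of $u$.

\begin{prop}\label{uni}
If $G$ contains no $BS(1,n)$ with $n\geq1$, there is a constant $K$ such that
\begin{equation}\label{patharea}
\|g\|_{e_0}+\dots+\|g\|_{e_k}\le K(\|g\|_{e_0}+\|g\|_{e_k})
\end{equation}
whenever $g$ fixes an ascending ray $e_0,e_1,\dots$ and $k\ge0$.
\end{prop}
\begin{proof}
By Lemma~\ref{rays}, an ascending ray with nontrivial stabilizer is determined by its first $N$ edges and has the same stabilizer as they do. So these rays fall into finitely many orbits and have finitely generated stabilizers. Choose representatives $\rho_1,\dots,\rho_l$ with first edge $A$, and let $H_i\le A$ be their stabilizers.

Deleting the first edge of $\rho_i$ leaves a ray $s_i\rho_{\sigma(i)}$, where $s_i$ has height one. Define $\theta_i:H_i\to H_{\sigma(i)}$ by $\theta_i(h)=s_i^{-1}hs_i$. If $g$ fixes the ray $u\rho_i$, then the numbers $\|g\|_{e_j}$ are the lengths along the orbit of $u^{-1}gu\in H_i$. Each return map is conjugation by an element of positive height, so it is atoroidal by Lemma~\ref{bs}. Apply Theorem~\ref{area} and Lemma~\ref{systems}.
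\end{proof}

\subsection{Peaks}\label{secPeaks}

A \textbf{peak of size $k$} is an ordered pair of ascending paths of length $k$, its \emph{legs}, with the same terminal vertex and different last edges. Peaks with nontrivial stabilizer correspond to the strictly bidirectional annuli of \cite{Mut21}.

\begin{prop}\label{peaks}
If $G$ contains no $BS(1,n)$ with $n\geq1$, then all sufficiently large peaks have trivial stabilizer.
\end{prop}

We use the Schreier graph of an $F$-set with respect to the basis of $F$. Its components correspond to orbits, and their fundamental groups to stabilizers. Its \emph{core} is the union of its immersed cycles. A vertex lies in the core exactly when it is fixed by a nontrivial cyclically reduced word. Let $P_k$ be the $F$-set of ascending paths of length $k$ \emph{ending} at $o$, and let $X_k$ be its Schreier graph. By Lemma~\ref{rays}(1), the first Betti number of $X_k$ is at most $r$. In particular, its core $Y_k$ is finite.

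The first claim is the counting argument for the Neumann inequality \cite{Neu90}.

\begin{claim}\label{cyclic}
For each $k$, finitely many orbits of peaks of size $k$ have nontrivial stabilizer. For $k\ge L=\max(N,2r^2+1)$, these stabilizers are cyclic.
\end{claim}
\begin{proof}
Let $Y$ be the core of the Schreier graph of $P_k\times P_k$. If $(p,q)$ is a vertex of $Y$, then $p$ and $q$ are vertices of $Y_k$, and the valences in the cores satisfy $2\le\val(p,q)\le\min(\val p,\val q)$. Thus $Y$ is finite, which gives the first assertion. Moreover,
\[ -2\chi(Y)=\sum_{(p,q)\in Y}(\val(p,q)-2)\le\Bigl(\sum_{p\in Y_k}(\val p-2)\Bigr)^2\le4r^2. \]
So at most $2r^2$ orbits in $P_k\times P_k$ have noncyclic stabilizer.

Suppose a peak of size $k\ge L$ has noncyclic stabilizer $H$. By Lemma~\ref{rays}(2), $H$ fixes an ascending ray from the top of the peak. For $0\le i<k$, slide both legs $i$ edges up this ray, keeping their length equal to $k$. The two resulting paths are fixed by $H$ and share exactly their last $i$ edges. Translating their terminal vertices to $o$ gives $k>2r^2$ orbits in $P_k\times P_k$ with noncyclic stabilizer, a contradiction.
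\end{proof}

Let $P_\infty$ be the $F$-set of infinite ascending paths $(\dots,v_2,v_1,v_0)$ ending at $v_0=o$.

\begin{claim}\label{stable}
Suppose $G$ contains no $BS(1,n)$ with $n\geq1$. Let $Z\le F$ be a maximal cyclic subgroup and $\xi=(\dots,v_1,v_0)\in P_\infty$. If every $v_k$ is fixed by a nontrivial subgroup of $Z$, then so is $\xi$.
\end{claim}
\begin{proof}
The groups $Z_k=Z\cap G_{v_k}$ are nontrivial and decreasing, and we must show that they are eventually constant. First, $Z_k$ is the centralizer in $G_{v_k}$ of any nontrivial $z\in Z_k$. Indeed, an element of this centralizer carries $[v_k,o]$ to an ascending path from $v_k$ fixed by $z$. By uniqueness it fixes $o$, so it lies in the centralizer of $z$ in $F$, which is $Z$.

Whenever $Z_{k+1}\ne Z_k$, pick $z\in Z_k\setminus Z_{k+1}$. The path $[v_{k+L},v_k]$ and its translate by $z$ form a peak $V_k$ of size $L$. The stabilizer of $V_k$ contains $Z_{k+L}$ and is cyclic by Claim~\ref{cyclic}. It therefore lies in $Z_k$, and its centralizer in $G_{v_k}$ is $Z_k$.

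If this happens for infinitely many $k$, then Claim~\ref{cyclic} gives $k<k'$ and $s\in G$ with $s^{-1}V_k=V_{k'}$. The element $s$ has nonzero height and $s^{-1}Z_ks=Z_{k'}\le Z_k$. This contradicts Lemma~\ref{bs}.
\end{proof}

The last claim adapts the graph proof of Takahasi's theorem on descending chains of subgroups of bounded rank \cite{Tak51}.

\begin{claim}\label{tworays}
No nontrivial element of $F$ fixes two distinct members of $P_\infty$.
\end{claim}
\begin{proof}
Let $X_\infty$ be the Schreier graph of $P_\infty$. Truncation defines maps $X_\infty\to X_k$, and any finite subgraph is embedded by them for large $k$. So every finite subgraph of $X_\infty$ has first Betti number at most $r$. The core $Y_\infty$ of $X_\infty$ is therefore finite. Fix $k$ such that $Y_\infty\to X_k$ is injective.

Suppose $c\ne1$ fixes distinct $\xi,\xi'\in P_\infty$. By Lemma~\ref{rays}(2), it also fixes an ascending path of length $k$ starting at $o$. Append this path to $\xi$ and $\xi'$, and translate its terminal vertex to $o$. We obtain distinct members of $P_\infty$ with the same image in $P_k$, both fixed by a conjugate $c'\in F$ of $c$. After a further translation by an element of $F$, the word $c'$ is cyclically reduced. Both members are then vertices of $Y_\infty$, contrary to the choice of $k$.
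\end{proof}

\begin{proof}[Proof of Proposition~\ref{peaks}]
Otherwise there are peaks of every size with nontrivial stabilizer. By Claim~\ref{cyclic}, their orbits form an inverse system of nonempty finite sets under truncation. Take a point of the inverse limit and choose nested representatives. This gives distinct $\xi,\xi'\in P_\infty$ whose last $k$ edges form a peak with nontrivial stabilizer for every $k$. For $k\ge L$, these stabilizers are nested cyclic groups, so they lie in one maximal cyclic subgroup $Z\le F$. By Claim~\ref{stable}, each of $\xi,\xi'$ is fixed by a nontrivial subgroup of $Z$. These two subgroups meet nontrivially, contradicting Claim~\ref{tworays}.
\end{proof}

\subsection{Flaring}\label{secFlare}

\begin{prop}\label{all}
If $G$ contains no $BS(1,n)$ with $n\geq1$, there is a constant $K$ such that \eqref{patharea} holds whenever $g$ fixes a reduced edge path $e_0,\dots,e_k$ in $\mathcal T$.
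\end{prop}
\begin{proof}
Assume $g\ne1$. By \eqref{comp}, applied to $\phi$ and to the inclusion $A\to F$, the lengths of $g$ at adjacent edges are comparable. We may therefore ignore short paths and delete boundedly many edges at either end.

No two edges of the path leave the same vertex. So, up to reversal, the path is either ascending or the union of two ascending paths with a common terminal vertex. In the second case the shorter one has bounded length by Proposition~\ref{peaks}, and we delete it. If at least $N$ edges remain, they extend to an ascending ray fixed by $g$, by Lemma~\ref{rays}(2). Now apply Proposition~\ref{uni}.
\end{proof}

An \textbf{annulus of length $2m$} consists of elements $u_{-m},\dots,u_m\in G$ for which the edges $e_i=u_iA$ form a reduced path, together with an element $g\ne1$ fixing that path. Its \textbf{rings} are the elements $a_i=u_i^{-1}gu_i\in A$. Its \textbf{width} is the largest word length in $G$ of the elements $u_i^{-1}u_{i+1}$. The vertex group $F$ is hyperbolic and both edge maps are quasi-isometric embeddings, so the combination theorem takes the following form; see \cite[Section~4]{Kap99} for the algebraic description of annuli.

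\begin{thm}[Bestvina--Feighn \cite{BF92,BF96}]\label{bf}
Suppose there is $m\ge1$ with the following property: for every $\rho$ there is $D$ such that each annulus of length $2m$ and width at most $\rho$ with $|a_0|\ge D$ satisfies $\max(|a_{-m}|,|a_m|)\ge2|a_0|$. Then $G$ is word-hyperbolic.
\end{thm}

\begin{proof}[Proof of the Main Theorem]
Necessity was recalled in the overview. Suppose $G$ contains no $BS(1,n)$ with $n\ge1$. Take $K$ from Proposition~\ref{all} and fix an integer $m\ge6K^2$.

Let $g$ fix a reduced path $e_{-m},\dots,e_m$, and put $\beta_k=\|g\|_{e_{-k}}+\|g\|_{e_k}$. Inequality \eqref{patharea} gives $\|g\|_{e_0}\le K\beta_k$ for $1\le k\le m$, and also $\beta_1+\dots+\beta_m\le K\beta_m$. Thus $m\|g\|_{e_0}\le K^2\beta_m$, and
\begin{equation}\label{flare}
\max(\|g\|_{e_{-m}},\|g\|_{e_m})\ge3\|g\|_{e_0}.
\end{equation}

It remains to pass from cyclic length to word length. Fix $\rho$. Translating an annulus does not change its rings, so we may assume $u_0=1$. There are then finitely many sequences $(u_i)$ of width at most $\rho$, and it suffices to find $D$ for each one. The stabilizer $W\le A$ of its path is finitely generated, by Howson's theorem applied in each successive vertex group. Apply \eqref{close} to the $2m+1$ injections $W\to A$ given by $g\mapsto u_i^{-1}gu_i$. We get a constant $C$ such that $|a_i|$ and $\|\hat g\|_{e_i}$ differ by at most $C$, for all $g\in W$ and all $i$. Inequality \eqref{flare} for $\hat g$ now yields
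\[ \max(|a_{-m}|,|a_m|)\ge3|a_0|-4C, \]
which is at least $2|a_0|$ once $|a_0|\ge4C$. By Theorem~\ref{bf}, $G$ is word-hyperbolic.
\end{proof}

\unsec{Epilogue}

The proof does not produce the canonical expanding immersions of \cite{Mut21}, which carry more information about an endomorphism than hyperbolicity requires. It does show where the absence of Baumslag--Solitar subgroups is needed. In Proposition~\ref{uni}, it ensures that the return maps have no periodic conjugacy class. In Claim~\ref{stable}, it prevents a cyclic stabilizer from shrinking forever along a descending ray.

The free factor hypothesis enters only through malnormality and Lemma~\ref{rays}. To treat the vertex groups of cyclic splittings, which Mutanguha proposes as the next class of edge groups, one would need substitutes for these two facts.

\appendix
\section{Train tracks on free splittings}\label{app}

We prove Proposition~\ref{tt} by the minimization argument of Bestvina and Handel \cite{BH92}. Versions for endomorphisms and for free products appear in \cite{DV96,FM15,Mut21}. The argument is short here because the vertex groups are not prescribed, so any proper invariant subgraph may be collapsed.

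The \emph{transition matrix} $M$ of a representative $f$ is indexed by orbits of edges. Its entry $M_{e'e}$ counts the crossings of the orbit of $e'$ by the path $f(e)$. Let $\lambda(f)$ be its spectral radius. We regard every $1\times1$ matrix as irreducible. Recall the following from Perron--Frobenius theory. Passing to a principal submatrix does not increase the spectral radius. An irreducible matrix has positive left and right eigenvectors for its spectral radius, and this radius drops strictly on decreasing an entry or passing to a proper principal submatrix.

\begin{proof}[Proof of Proposition~\ref{tt}]
Representatives exist, for instance on a Cayley tree. Each of the following moves lowers the number of edge orbits without increasing $\lambda(f)$.
\begin{enumerate}
\item[(a)] If $T$ is not minimal, restrict $f$ to the minimal invariant subtree and compose with the retraction onto that subtree. This replaces $M$ by a proper principal submatrix.
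\item[(b)] If $T$ is minimal and $M$ is reducible, some nonempty proper set of edge orbits has images crossing only that set. Collapse these edges. By minimality the new tree has no global fixed point, and the induced map has a principal submatrix of $M$ as its matrix.
\item[(c)] Suppose $M$ is irreducible and $v$ has valence two. Its stabilizer is trivial, and its edges $e_1,e_2$ lie in different orbits because $F\not\cong\mathbb Z$. Take $w>0$ with $Mw=\lambda(f)w$, and label the edges so that $w_{e_1}\le w_{e_2}$. Erase the orbit of $v$ from the vertex set, merging $e_1,e_2$ into one edge $e$. Follow $f$ by the equivariant map that collapses $e_2$ and stretches $e_1$ over $e$. The new matrix is $PMQ$, where $Qe=e_1+e_2$, $Pe_1=e$, $Pe_2=0$, and both fix the other edges. Since $QPw\le w$, we have $(PMQ)Pw\le\lambda(f)Pw$. As $Pw>0$, the new spectral radius is at most $\lambda(f)$.
\end{enumerate}

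When no move applies, $M$ is irreducible and every vertex of $T$ has valence at least three. An Euler characteristic count then bounds the size of $M$ by $d=3\rank F-3$. Each positive entry lies on a cycle of some length $k\le d$ in the directed graph of $M$, so $M_{e'e}\le(M^k)_{ee}\le\lambda(f)^d$. Thus only finitely many such matrices have spectral radius below a given bound. It follows that $\lambda=\lambda(f)$ attains its minimum over \emph{all} representatives at some $f:T\to T$ to which no move applies.

If $\lambda\le1$, the irreducible integer matrix $M$ is $(0)$ or a permutation matrix, and $f$ is nonexpanding. Suppose $\lambda>1$. Use a positive left eigenvector as edge lengths, and parametrize $f$ with constant speed $\lambda$. Each edge is embedded by $f$, since otherwise tightening would lower $\lambda$. We must show the same for all iterates.

Let $n\ge2$ be least such that $f^n$ is not injective on some edge. It fails to be locally injective at an interior point $x$ of that edge, and $f(x)$ is a vertex by minimality of $n$. Let $T_k$ be the subdivision of $T$ at the $f^k$-preimages of vertices, with $k\ge n$ large. Then $f$ is a representative on $T_k$, and $f^i$ maps edges of $T_k$ homeomorphically onto edges of $T_{k-i}$ for $i\le k$. So the two edges $a,a'$ of $T_k$ at $x$, parametrized by arclength from $x$, satisfy $f^n\circ a=f^n\circ a'$.

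Form a quotient $T'$ of $T_k$ by identifying the parametrized paths
\[ g\cdot f^i(a)\quad\text{and}\quad g\cdot f^i(a')\qquad\text{for all }g\in F\text{ and }0\le i<n. \]
Identified points have the same image under $f^k$, so vertices are matched with vertices and edges isometrically with edges. The two paths in each pair start at the same vertex. Hence $T'$ is obtained by Stallings folds \cite{Sta83} and is a tree. Since $f^k:T_k\to T$ factors through $T'$ and $\psi$ is injective, no nontrivial element preserves an edge of $T'$.

As $k\to\infty$, the folded paths become arbitrarily short. Those with $i=0$ start in the orbit of $x$, and the others start at vertices of $T$. For large $k$ this has two consequences. First, the paths with $i\ge1$ miss the orbit of $x$, so $x$ becomes a vertex of valence one and $T'$ is not minimal. Second, some orbit of edges of $T_k$ is crossed by no folded path. Collapsing all other edges of $T_k$ gives a tree without a global fixed point, and this collapse factors through $T'$. So $T'$ is a free splitting.

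The map $f$ respects the identifications and descends to a representative $f':T'\to T'$ of constant speed $\lambda$. The edge lengths form a positive left eigenvector of its matrix, so $\lambda(f')=\lambda$. This matrix is irreducible: each edge of $T_k$ is mapped by $f^k$ onto an edge of $T$, whose iterates cross every edge orbit. Move (a) therefore lowers the spectral radius strictly, contradicting the minimality of $\lambda$.
\end{proof}

\end{document}
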